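\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pardeg}{\operatorname{pardeg}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[A short proof of the tensor product theorem]{A short proof of the tensor product theorem for parabolic $\lambda$-connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the tensor product theorem of Sheng and Wang for slope semistable parabolic $\lambda$-connections, in every dimension and characteristic, from linear algebra and the Hilbert--Mumford criterion.
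\end{abstract}

\maketitle

\section{Introduction}

Slope semistability of vector bundles is preserved by tensor products in characteristic zero, and also in characteristic $p$ when the ranks are small. Sheng and Wang \cite[Theorem 1.1]{SW21} extended this to parabolic $\lambda$-connections, with real weights and with no integrability assumption. The purpose of this note is to give a short proof of their theorem, which reads as follows.

\begin{thm}\label{main}
Let $X$ be a smooth projective variety over an algebraically closed field $k$, with an ample line bundle $L$ and a reduced effective normal crossing divisor $D$, and fix $\lambda\in k$. Suppose that $(E^1_\bullet,\nabla^1)$ and $(E^2_\bullet,\nabla^2)$ are $\mu_L$-semistable parabolic $\lambda$-connections over $(X,D)$, of ranks $r_1$ and $r_2$, and that
\begin{equation}\label{rank}
\chara k=0,\qquad\text{or}\qquad \chara k=p>0\ \text{ and }\ r_1+r_2\le p+1 .
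\end{equation}
Then $(E^1_\bullet,\nabla^1)\otimes(E^2_\bullet,\nabla^2)$ is $\mu_L$-semistable.
\end{thm}

As in \cite{SW21}, the sheaves are only assumed to be torsion free, and the tensor product is taken modulo torsion.

For complex Higgs bundles the theorem goes back to Simpson \cite[Corollary 3.8]{Si92}. His proof is analytic, as is the recent one of Ghosh--Paul \cite{GP26} for Lie algebroid connections on complex curves. The only earlier proof of the full statement that we know is the one in \cite{SW21}. It passes to curves by a restriction theorem, which rests on gr-semistable filtrations. It then removes the parabolic structure by perturbing the weights and taking a cyclic cover, reduces modulo $p$, and concludes with the inverse Cartier transform, Higgs--de Rham flows and boundedness.

An older algebraic method is that of Ramanan--Ramanathan \cite{RR84}. It bounds the degree of a subsheaf of the tensor product by means of the instability flag of Kempf \cite{Ke78} and Rousseau \cite{Ro78}. Two things have to be proved before it can be used here: the flag must be defined over the function field, which is imperfect in characteristic $p$, and it must be $\nabla$-invariant. Ilangovan--Mehta--Parameswaran \cite{IMP03} carried out the method for vector bundles under \eqref{rank}, using representations of low height. Balaji--Parameswaran \cite{BP11} did so for Higgs bundles with trivial determinant on curves, using in addition a Tannakian theory of Hitchin schemes and the Hesselink--Kirwan stratification. These papers and \cite{RR84} are the closest to ours.

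We follow the same strategy, but settle both points by one observation (Theorem \ref{invariance}). If a connection fails to preserve the flag, then its term of lowest degree is \emph{linear and nilpotent}, and the exponential of that term contradicts the uniqueness of the flag.\footnote{Condition \eqref{rank} is needed only to divide by $(r_1+r_2-2)!$ in formula \eqref{exp}. This use of truncated exponentials, with the same bound, is taken from Serre's work on semisimple representations \cite{Se94}.} Applied to a derivation of an inseparable field extension, the observation gives rationality. Applied to $\nabla$, it gives invariance. The degree estimate is then made one prime divisor at a time, so that neither $\dim X$ nor the parabolic weights require any reduction step. None of the tools of \cite{SW21} listed above is used, and neither are low height representations, Hitchin schemes or the stratification. We quote only the classical Hilbert--Mumford criterion (Theorem \ref{HM}); what we need about the instability flag is proved in Lemma \ref{unique}.

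The contribution claimed here is this observation and the economy that results from it. The description of the flag as a pair of filtrations follows Totaro \cite{To96} and Bost--Chen \cite{BC13}. Bounding a degree by an invariant polynomial and the product formula is a familiar device in Arakelov geometry; see Chen \cite{Ch09}, and Chen--Yuan \cite{CY26} for recent work in that setting.

\section{Preliminaries on parabolic sheaves and valuations}\label{preliminaries}

Put $K=k(X)$. We regard a torsion free sheaf as a subsheaf of its generic fibre, and recall the definitions of \cite{MY92} and \cite[\S2]{SW21} in these terms.

\begin{defn}
A \emph{parabolic sheaf} with generic fibre $V$ is a decreasing, left continuous family $(E_t)_{t\in\R}$ of coherent subsheaves spanning $V$, with finitely many jumps in $[0,1)$, such that $E_{t+1}=E_t(-D)$. For a component $Z$ of $D$, a number $a\in[0,1)$ is a \emph{parabolic weight} along $Z$ with multiplicity the rank of $(E_a/E_{a+\epsilon})|_Z$, for small $\epsilon>0$. If $a_Z$ denotes the sum of these weights, then
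\[
\pardeg_L E_\bullet=\deg_LE_0+\sum_{Z\subset D}a_Z\deg_LZ,\qquad
\mu_L(E_\bullet)=\frac{\pardeg_LE_\bullet}{\rk E_0}.
\]
A \emph{$\lambda$-connection} on $E_\bullet$ is a $k$-linear map $\nabla\colon V\to V\otimes\Omega_{K/k}$ which satisfies $\nabla(fx)=\lambda x\otimes\mathrm{d}f+f\nabla x$ and sends each $E_t$ into $E_t\otimes\Omega_X(\log D)$. It is \emph{$\mu_L$-semistable} if $\mu_L(G_\bullet)\le\mu_L(E_\bullet)$ for all nonzero $\nabla$-invariant parabolic subsheaves $G_\bullet$. Finally, $(E^1_\bullet\otimes E^2_\bullet)_t$ is the sum of the images of $E^1_{t_1}\otimes E^2_{t_2}$ in $V^1\otimes_KV^2$ over $t_1+t_2=t$, and the tensor product carries the $\lambda$-connection $\nabla^1\otimes1+1\otimes\nabla^2$.
\end{defn}

A subspace $U\subset V$ is \emph{$\nabla$-invariant} if it is preserved by the contractions $\nabla_\xi\colon V\to V$ for all $\xi\in\operatorname{Der}_k(K)$. The generic fibre of an invariant subsheaf is invariant. Conversely, if $U$ is invariant then so is the parabolic subsheaf $E_\bullet\cap U$, because $\Omega_X(\log D)$ is locally free.

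Parabolic structures and weighted flags are both covered by the next notion, which is that of a split norm (cf.\ \cite{GI63}), written additively.

\begin{defn}
Let $V$ be a finite dimensional vector space over a field with a real valuation $\ord$, possibly trivial. A \emph{valuation} on $V$ is a function $v\colon V\to\R\cup\{\infty\}$ of the form
\[
v\Big(\sum_jf_je_j\Big)=\min_j\,(\ord f_j+c_j)
\]
for some basis $(e_j)$ and real numbers $c_j$. We say that this basis \emph{splits} $v$, with \emph{weights} $(c_j)$.
\end{defn}

Tensor products and exterior powers inherit valuations: take the products of the basis vectors and add their weights. The result is independent of the bases. Indeed, an element has value $\ge t$ if and only if it is a sum of products of vectors, in each of which the values of the factors add up to at least $t$.

A basis $(e'_j)$ is a \emph{triangular modification} of $(e_j)$ if $e'_j-e_j\in\langle e_1,\dots,e_{j-1}\rangle$ for all $j$. The following is the usual Gram--Schmidt process.

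\begin{lem}\label{GS}
Given a valuation $v$ on $V$, every basis $e_1,\dots,e_r$ has a triangular modification which splits $v$.
\end{lem}

\begin{proof}
Suppose that $e'_1,\dots,e'_{j-1}$ have been found, and extend to a splitting basis by vectors $x_j,\dots,x_r$. Let $e'_j=\sum_{l\ge j}f_lx_l\neq0$ be the projection of $e_j$ to the span of the latter, and renumber them so that $v(e'_j)=v(f_jx_j)$. Replace $x_j$ by $e'_j$, and let $v'$ be the valuation which is split by the new basis and agrees with $v$ on it. From $f_jx_j=e'_j-\sum_{l>j}f_lx_l$ we get $v'(x_j)=v(x_j)$. So $v$ and $v'$ agree on both bases, and the ultrametric inequality gives $v\ge v'\ge v$. Thus the new basis splits $v$, and we may continue.
\end{proof}

In particular, $v$ restricts to a valuation on any subspace $U$, and the inclusion $\bigwedge^dU\subset\bigwedge^dV$ respects the induced valuations.

Now let $E_\bullet$ be a parabolic sheaf with generic fibre $V$. Let $Z\subset X$ be a prime divisor, with local ring $\sO_{X,Z}$, uniformizer $\pi$ and valuation $\ord_Z$. Using stalks at the generic point of $Z$, put $M_t=(E_t)_Z$ if $Z\subset D$, and $M_t=\pi^{\lceil t\rceil}(E_0)_Z$ otherwise. Define
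\[
v_Z(x)=\sup\{t: x\in M_t\},\qquad x\in V.
\]
Choose a basis of $M_0/\pi M_0$ compatible with the flag $(M_t/\pi M_0)_{0\le t\le1}$, and lift it to a basis $(x_j)$ of $M_0$. Then $M_t=\bigoplus_j\pi^{\lceil t-a_j\rceil}\sO_{X,Z}\,x_j$, where the $a_j$ are the parabolic weights along $Z$ (zero if $Z\not\subset D$). Hence $v_Z$ is a valuation over $(K,\ord_Z)$, split by $(x_j)$ with weights $(a_j)$. By the basis-free description above, the valuation $v_Z$ of a tensor product of parabolic sheaves is the one induced by those of the factors.

For a subspace $U\subset V$ of dimension $d$ and a generator $\omega$ of $\bigwedge^dU$, put
\[
\deg U=\sum_Zv_Z(\omega)\deg_LZ ,
\]
where $Z$ runs over all prime divisors. Almost all terms vanish, and the sum is independent of $\omega$ because principal divisors have degree zero.

\begin{lem}\label{degree}
If $G_\bullet\subset E_\bullet$ is a parabolic subsheaf with generic fibre $U$, then $\pardeg_LG_\bullet\le\deg U$. Equality holds for $G_\bullet=E_\bullet\cap U$.
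\end{lem}

\begin{proof}
First let $G_\bullet=E_\bullet$. Writing $\omega=f\,x_1\wedge\dots\wedge x_d$ in the above basis, we have $v_Z(\omega)=\ord_Zf+\sum_ja_j$, and $\ord_Zf$ is the order of $\omega$ along $Z$ as a rational section of $\det E_0$. Summing over $Z$ gives $\deg V=\pardeg_LE_\bullet$. In general, apply this equality to the parabolic sheaf $G_\bullet$. Its valuations are at most $v_Z|_U$, and they are equal to $v_Z|_U$ when $G_\bullet=E_\bullet\cap U$.
\end{proof}

\section{Invariance theorem}\label{section invariance}

Kempf \cite{Ke78} and Rousseau \cite{Ro78} attached a canonical flag to an unstable vector. Kirwan \cite{Ki84}, Ness \cite{Ne84} and Ramanan--Ramanathan \cite{RR84} showed that the leading term of the vector is semistable for the Levi subgroup, after a twist by a character. The construction below and Lemma \ref{unique} are the part of their theory that we need. Our goal is to prove that the flag is rational and horizontal.

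In this section $K$ may be any field, and its algebraic closure $\bar K$ carries the trivial valuation. Let $V^1,V^2$ be $K$-vector spaces of dimensions $r_1,r_2$. Fix a subspace $F\subset V^1\otimes V^2$ of dimension $d>0$ and a generator $\omega$ of $\bigwedge^dF$.

A \emph{frame} $e=(e^1,e^2)$ is a pair of bases of $V^1_{\bar K}$ and $V^2_{\bar K}$. A \emph{filtration} $\gamma$ is a pair of valuations on these two spaces, and its \emph{steps} are the subspaces $\{x\in V^i_{\bar K}:\gamma(x)\ge t\}$. If a frame splits $\gamma$ with weights $c\in\R^{r_1}\times\R^{r_2}$, then the euclidean length $|\gamma|:=|c|$ depends only on $\gamma$.

A frame $e$ gives a basis $e_I=\bigwedge_{(j,l)\in I}e^1_j\otimes e^2_l$ of $\bigwedge^d(V^1\otimes V^2)_{\bar K}$, indexed by the sets $I$ of $d$ pairs. Let $\chi_I\in\Z^{r_1}\times\Z^{r_2}$ record how many times each vector of the frame occurs in $e_I$. For a nonzero $\eta=\sum_I\eta_I(e)\,e_I$, let $P(e,\eta)$ be the convex hull of $\{\chi_I:\eta_I(e)\ne0\}$. If $e$ splits $\gamma$ with weights $c$, then
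\begin{equation}\label{min}
\gamma(\eta)=\min\{\langle\chi,c\rangle:\chi\in P(e,\eta)\}.
\end{equation}

There are only finitely many polytopes $P(e,\omega)$. Choose $e$ so that the distance from $0$ to $P(e,\omega)$ is \emph{as large as possible}, and let $b=(b^1,b^2)$ be the point of $P(e,\omega)$ nearest to $0$. It is rational, being the orthogonal projection of $0$ to the affine span of a face. After reordering the two bases,
\begin{equation}\label{b}
b^i_1\ge\dots\ge b^i_{r_i}\ge0,\qquad b^i_1+\dots+b^i_{r_i}=d\qquad(i=1,2).
\end{equation}
Let $\beta$ be the filtration split by $e$ with weights $b$. Since $b$ is the nearest point, \eqref{min} gives $\beta(\omega)=|b|^2$. We call a frame \emph{adapted} if it splits $\beta$ with weights $b$. By \eqref{b}, a triangular modification of an adapted frame is adapted. An adapted frame grades the two spaces, with $e^i_j$ in degree $b^i_j$. It therefore grades their tensor product and its exterior powers, and $\beta$ gives the lowest degree occurring in an element. We write $\omega^\circ$ for the component of $\omega$ in its lowest degree $|b|^2$.

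For a derivation $\partial$ of $K$, possibly zero, a \emph{$\partial$-connection} on a $K$-vector space is an additive endomorphism $\nabla$ such that $\nabla(fx)=\partial(f)x+f\nabla x$.

\begin{thm}\label{invariance}
Assume that $\chara K=0$, or that $\chara K=p>0$ and $r_1+r_2\le p+1$.
\begin{enumerate}
\item The steps of $\beta$ are defined over $K$.
\item If $\nabla^1,\nabla^2$ are $\partial$-connections on $V^1,V^2$ such that $\nabla=\nabla^1\otimes1+1\otimes\nabla^2$ preserves $F$, then $\nabla^1$ and $\nabla^2$ preserve the steps of $\beta$.
\end{enumerate}
\end{thm}

The proof rests on a uniqueness property of $\beta$, which holds for $\omega^\circ$ as well as for $\omega$.

\begin{lem}\label{unique}
Let $\eta\in\bigwedge^d(V^1\otimes V^2)_{\bar K}$ satisfy $\beta(\eta-\omega)>|b|^2$.
\begin{enumerate}
\item For every adapted frame $e$, we have $b\in P(e,\eta)$.
\item If $\gamma$ is a filtration with $|\gamma|=|b|$ and $\gamma(\eta)=|b|^2$, then $\gamma=\beta$.
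\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{min}, $P(e,\omega)$ lies in the half-space $\langle\,\cdot\,,b\rangle\ge|b|^2$. By the maximality of $|b|$, it contains a point of length at most $|b|$. The only such point of the half-space is $b$. So $b$ is a convex combination of points $\chi_I$ with $\omega_I(e)\ne0$, and these must satisfy $\langle\chi_I,b\rangle=|b|^2$. For such $I$ we have $\eta_I(e)=\omega_I(e)$.

(2) By Lemma \ref{GS}, some adapted frame splits $\gamma$, say with weights $c$. By (1) and \eqref{min}, $\langle b,c\rangle\ge\gamma(\eta)=|b|^2$. Since $|c|=|b|$, this forces $c=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invariance}]
We first show that (1) implies (2), and then use this implication to prove (1).

\smallskip
{\itshape Step 1.} Assume (1), and grade $V^1,V^2$ by an adapted frame defined over $K$. Write $\nabla^i=\partial+T^i$, where $\partial$ acts on the coordinates, hence preserves degrees, and $T^i$ is $K$-linear. Suppose that (2) fails. Then the lowest degree $s$ in which $T^1$ or $T^2$ has a nonzero homogeneous component is negative. Let $A$ and $B$ be the components of $T^1$ and $T^2$ in degree $s$. They are nilpotent, so $A^{r_1}=0$ and $B^{r_2}=0$. Put $N=A\otimes1+1\otimes B$.

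Let $\Gr F\subset V^1\otimes V^2$ be the associated graded subspace of $F$. Its part of degree $t$ consists of the degree $t$ components $x_t$ of the elements $x\in F$ with $\beta(x)\ge t$. A homogeneous basis of $\Gr F$ lifts to a basis of $F$, so $\omega^\circ$ generates $\bigwedge^d\Gr F$. For $x$ as above, $\nabla x$ lies in $F$ and equals $Nx_t$ plus terms of degree greater than $t+s$. Hence $N$ preserves $\Gr F$.

By hypothesis $(r_1+r_2-2)!$ is invertible in $K$. So we can define a pair $g=(g^1,g^2)$ of unipotent automorphisms, and compute their tensor product by the binomial formula:
\begin{equation}\label{exp}
g^1=\sum_{j<r_1}\frac{A^j}{j!},\qquad
g^2=\sum_{j<r_2}\frac{B^j}{j!},\qquad
g^1\otimes g^2=\sum_{j\le r_1+r_2-2}\frac{N^j}{j!}.
\end{equation}
Thus $g$ preserves $\Gr F$, and therefore fixes $\omega^\circ$. Lemma \ref{unique}(2), with $\eta=\omega^\circ$ and $\gamma=\beta\circ g$, gives $\beta\circ g=\beta$. But there is a homogeneous vector $x$ in $V^1$ with $Ax\ne0$, or in $V^2$ with $Bx\neq0$, and for it $\beta(gx)\le\beta(x)+s<\beta(x)$. This is a contradiction.

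\smallskip
{\itshape Step 2.} Every $\sigma\in\operatorname{Aut}(\bar K/K)$ fixes $\omega$, so $\beta\circ\sigma=\beta$ by Lemma \ref{unique}(2) with $\eta=\omega$. Fix $K$-bases of $V^1$ and $V^2$, write each step of $\beta$ as the row space of a matrix in reduced echelon form, and let $K'$ be the field generated over $K$ by the entries of these matrices. The reduced echelon form is unique, so every $\sigma$ fixes the entries. Hence $K'/K$ is finite and purely inseparable.

If $K'\ne K$, then $K'$ has a nonzero $K$-linear derivation $\partial$. Acting on the coordinates, it defines $\partial$-connections on $V^1_{K'}$ and $V^2_{K'}$ whose tensor product preserves $F_{K'}$. By Step 1, applied over $K'$, they preserve the steps of $\beta$. The derivative of a row of one of our matrices thus lies in the row space, and it vanishes in all pivot columns. So it is zero. Then $\partial$ kills the generators of $K'$, which is absurd. Hence $K'=K$.
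\end{proof}

\section{Tensor product theorem}

It remains to turn the filtration $\beta$ into a bound for the degree of $F$. We use the Hilbert--Mumford criterion in the following form; see \cite[Theorem 2.1]{MFK94}, together with \cite{Ha75} in positive characteristic.

\begin{thm}\label{HM}
Let $z$ be a vector in a finite dimensional representation of a reductive group $H$ over an algebraically closed field. If no one-parameter subgroup $\rho$ of $H$ satisfies $\lim_{t\to0}\rho(t)z=0$, then some $H$-invariant homogeneous polynomial of positive degree is nonzero at $z$.
\end{thm}

We keep the notation of \S\ref{section invariance}, with $K=k(X)$. One preparatory lemma is needed. It is the semistability of the leading term from \cite{RR84}, written in coordinates.

\begin{lem}\label{function}
Let $e$ be an adapted frame defined over $K$. There exist $n\ge1$ and $f\in K^\times$ such that, for every triangular modification $e'$ of $e$, the element $f$ is a $k$-linear combination of products
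\[
\omega_{I_1}(e')\cdots\omega_{I_n}(e')\qquad\text{with}\qquad\chi_{I_1}+\dots+\chi_{I_n}=nb .
\]
\end{lem}

\begin{proof}
Identify $V^i$ with $K^{r_i}$ by means of $e$, so that the gradings are defined over $k$. Let $H\subset \mathrm{GL}_{r_1}\times \mathrm{GL}_{r_2}$ be the block diagonal subgroup which preserves them, and let $\eta\mapsto\eta^\circ$ be the projection of $\bigwedge^d(V^1\otimes V^2)$ to its part $R$ of degree $|b|^2$. Choose $m\ge1$ with $mb$ integral. Let $\theta$ be the character of $H$ which restricts to $mb$ on the diagonal torus; it is a product of powers of the determinants of the blocks.

Consider $z=(\omega^\circ)^{\otimes m}$ in the representation $R^{\otimes m}\otimes\theta^{-1}$. A one-parameter subgroup of $H_{\bar K}$ is diagonal, say with exponents $c$, in a frame $he$ with $h\in H(\bar K)$. This frame is adapted. So by Lemma \ref{unique}(1) the lowest exponent occurring in $z$ is
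\[
m\min\{\langle\chi,c\rangle:\chi\in P(he,\omega^\circ)\}-m\langle b,c\rangle\le0 .
\]
Theorem \ref{HM} now gives an invariant $\Phi$, homogeneous of some degree $l>0$, with $\Phi(z)\ne0$. Taking invariants commutes with field extension, so we may choose $\Phi$ with coefficients in $k$.

Put $Q(\eta)=\Phi((\eta^\circ)^{\otimes m})$, $n=lm$ and $f=Q(\omega)\in K^\times$. Then $Q$ is a form of degree $n$ over $k$ in the coordinates $\eta_I(e)$, and $Q(h\eta)=\theta(h)^lQ(\eta)$ for $h\in H$. Taking $h$ diagonal, we see that every monomial $\eta_{I_1}\cdots\eta_{I_n}$ of $Q$ has $\chi_{I_1}+\dots+\chi_{I_n}=nb$.

Finally, write $e=ue'$ with $u$ unitriangular, so that $\omega_I(e')=(u\omega)_I(e)$. By \eqref{b}, $u$ does not lower degrees. Hence $(u\omega)^\circ=h\omega^\circ$, where $h\in H(K)$ is the block diagonal part of $u$. Since $\theta(h)=1$, we get $f=Q(u\omega)$, which is the required expression.
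\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $r_1,r_2>0$. Let $V^i$ be the generic fibre of $E^i_\bullet$ and put $\mu_i=\mu_L(E^i_\bullet)$. Let $F\subset V^1\otimes V^2$ be an invariant subspace of dimension $d>0$. By Lemma \ref{degree}, it suffices to show that the tensor product has slope $\mu_1+\mu_2$ and that $\deg F\le d(\mu_1+\mu_2)$.

\smallskip
{\itshape Step 1.} Attach $\omega$, $b$ and $\beta$ to $F$ as in \S\ref{section invariance}. For each $\xi\in\operatorname{Der}_k(K)$, the operators $\nabla^1_\xi$ and $\nabla^2_\xi$ are $\partial$-connections with $\partial=\lambda\xi$. By Theorem \ref{invariance}, the steps of $\beta$ are therefore defined over $K$ and invariant. Fix an adapted frame $e$ over $K$, and put $V^i_j=\langle e^i_1,\dots,e^i_j\rangle$ and $b^i_{r_i+1}=0$. If $b^i_j>b^i_{j+1}$, then $V^i_j$ is a step of $\beta$. So semistability and Lemma \ref{degree} give
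\begin{equation}\label{ss}
\deg V^i_j\le j\mu_i\qquad\text{whenever}\quad b^i_j>b^i_{j+1}.
\end{equation}

\smallskip
{\itshape Step 2.} For each prime divisor $Z$, Lemma \ref{GS} provides a triangular modification $e_Z$ of $e$ which splits the valuations $v_Z$ on $V^1$ and $V^2$. Let $w_Z\in\R^{r_1}\times\R^{r_2}$ be its weights. The modification does not change $e^i_1\wedge\dots\wedge e^i_j$, so the value of $v_Z$ on this vector is $w^i_{Z,1}+\dots+w^i_{Z,j}$. Hence almost all $w_Z$ vanish, and $\delta=\sum_Z(\deg_LZ)\,w_Z$ satisfies
\begin{equation}\label{delta}
\delta^i_1+\dots+\delta^i_j=\deg V^i_j .
\end{equation}
The wedge product of all the $e^1_j\otimes e^2_l$ is also unchanged. Therefore
\[
\deg(V^1\otimes V^2)=\sum_{j,l}(\delta^1_j+\delta^2_l)=r_1r_2(\mu_1+\mu_2),
\]
and the tensor product has slope $\mu_1+\mu_2$.

\smallskip
{\itshape Step 3.} Take $n$ and $f$ from Lemma \ref{function}. Since $e_Z$ splits $v_Z$, we have $\ord_Z\omega_I(e_Z)\ge v_Z(\omega)-\langle\chi_I,w_Z\rangle$ for all $I$. The lemma, applied with $e'=e_Z$, then gives
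\[
\ord_Zf\ \ge\ n\big(v_Z(\omega)-\langle b,w_Z\rangle\big).
\]
Multiply by $\deg_LZ>0$ and sum over $Z$. The divisor of $f$ has degree zero, so $\deg F\le\langle b,\delta\rangle$. Summation by parts, together with \eqref{delta}, \eqref{ss} and \eqref{b}, now yields
\[
\deg F\le\sum_{i,j}(b^i_j-b^i_{j+1})\deg V^i_j
\le\sum_{i,j}(b^i_j-b^i_{j+1})\,j\mu_i=d(\mu_1+\mu_2).\qedhere
\]
\end{proof}

\begin{rem}
The argument involves only the generic point of $X$ and its points of codimension one, and it uses $\nabla^i$ only at the generic point. It therefore applies equally to a normal projective variety $X$, a reduced effective Cartier divisor $D$, and $\lambda$-connections with arbitrary poles, provided that semistability is tested on the subsheaves $E_\bullet\cap U$ with $U$ invariant.
\end{rem}

\end{document}
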